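\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OD}{OPT_{\rm DS}}
\newcommand{\OB}{OPT_{\rm B}}
\newcommand{\uq}{\underline{q}}

\title{The Sharp Query Complexity of Bayesian Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of $m$ items to $n$ players rarely knows the players' value distributions in full. Chen, Li, Li and Lu asked how many {\em value queries} and {\em quantile queries} he needs to earn a $1/c$ fraction of the optimal revenue, for values in $[1,H]$. They showed that the answer is $\Theta(nm\log H)$ for non-adaptive queries, provided that $c>8$ for additive players and $c>24$ for unit-demand players.
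We determine the answer for {\em every} $c>1$, including its leading constant. As $H\to\infty$, the deterministic query complexity is $(1+o(1))\,nm\log_c H$, and the lower bound holds for adaptive queries. This is true both for dominant-strategy and for Bayesian incentive compatible mechanisms, each exactly truthful and compared with the optimum of its own class. It covers all Lipschitz sub-additive valuations. For randomized adaptive queries the complexity is $\Theta(\frac{nm}{c}\log_c H)$. Our upper bounds contain an additive term that is independent of $H$, and we show that for deterministic queries at this generality the term must be super-linear in $m$.

\medskip\noindent
{\bf Keywords:} mechanism design, revenue maximization, query complexity, multi-item auctions
\end{abstract}

\section{Introduction}

A central task of Bayesian mechanism design is to sell $m$ items to $n$ players for as much expected revenue as possible, when each value $v_{ij}$ is drawn independently from a distribution $\cD_{ij}$. A seller who knows these distributions can find an optimal Bayesian incentive compatible (BIC) mechanism \cite{Mye,CDW12}. For additive or unit-demand players he can also come within a constant factor of it with a simple dominant-strategy incentive compatible (DSIC) mechanism \cite{KW,Yao15,CDW16}.

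Chen, Li, Li and Lu \cite{CLLL} measured how much of this knowledge is needed. Their seller may ask for the probability that a value reaches a given price, or for the price that is reached with a given probability. For values in $[1,H]$ and non-adaptive queries, they proved a lower bound of order $nm\log H$ for every constant approximation ratio $c>1$. Their matching multi-item upper bounds go through the simple mechanisms, and so they require $c>8$ for additive players and $c>24$ for unit-demand players. For adaptive queries their lower bound is weaker by a factor $\log(m\ln H)$, a gap that they left open.

We remove the restriction on $c$, close this gap, and identify the leading constant.

\subsection{Main Results}

Table~\ref{tab} lists the results. DSIC mechanisms cannot always approach the optimal BIC revenue \cite{Yao17,Yin}, so we compare each class of mechanisms with its own optimum. All our mechanisms are exactly truthful.

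\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
 & Chen et al.\ \cite{CLLL} & This paper, for every $c>1$\\ \hline
Upper bound, additive & $c>8$: $O(nm\log_{c/8}H)$ & $(1+o(1))\,nm\log_c H$\\ \hline
Upper bound, unit-demand & $c>24$: $O(nm\log_{c/24}H)$ & $(1+o(1))\,nm\log_c H$\\ \hline
Upper bound, Lipschitz sub-additive & none & $(1+o(1))\,nm\log_c H$\\ \hline
Lower bound, deterministic adaptive & $\Omega_c(nm\log_{m\ln H}H)$ & $(1-o(1))\,nm\log_c H$\\ \hline
Randomized adaptive & $\Omega_c(nm\log_{m\ln H}H)$ & $\Theta(\frac{nm}{c}\log_c H)$\\ \hline
\end{tabular}
\caption{Queries needed for a $c$-approximation as $H\to\infty$. The upper bounds of \cite{CLLL} compare DSIC mechanisms with the BIC optimum. The last column holds for DSIC mechanisms against the DSIC optimum and for BIC mechanisms against the BIC optimum. The constants in $\Theta(\cdot)$ are absolute.}
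\label{tab}
\end{table}

In particular, a $(1+\epsilon)$-approximation takes $\Theta(nm\epsilon^{-1}\log H)$ queries for large $H$, which was previously achieved only for one item. Our deterministic DSIC scheme is non-adaptive, so in that setting adaptivity does not even change the leading constant. Our deterministic BIC scheme uses two rounds. For DSIC mechanisms measured against the BIC optimum, we replace $8$ and $24$ by the best possible threshold (Corollary~\ref{cor:gap}).

The reason for the formula is that the multi-dimensional part of an optimal auction lives on a range of values whose width does not depend on $H$. Above that range, one good price per distribution is all that matters. Searching for these $nm$ prices accounts for the leading term.

The rest of the prior costs an additive term independent of $H$. For BIC mechanisms this term is polynomial in $n$ and $m$. For DSIC mechanisms we prove only that it is finite. Thus, for $c>8$ or $c>24$ and moderate $H$, the bounds of \cite{CLLL} remain better than ours. One would like a deterministic bound $O_c(nm\log H)$ valid for all $n,m$ and $H\ge2$. For our class of valuations this is false: one player with $H=2$ may require $\Omega_c(m^{3/2})$ queries (Theorem~\ref{thm:add}). We make no claims about running time.

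\subsection{Discussions}

\subparagraph*{Sample Complexity.}
Gonczarowski and Weinberg \cite{GW} learn nearly optimal multi-item auctions from polynomially many samples, and Brustle, Cai and Daskalakis \cite{BCD} design auctions that are robust to small errors in the prior. Both works have an additive loss in revenue and, for several players and items, give approximately truthful mechanisms. Turning an additive guarantee into a multiplicative one costs a factor polynomial in $H$.

\subparagraph*{Expensive Menu Entries.}
For one buyer, Babaioff, Gonczarowski and Nisan \cite{BGN} showed that an expensive menu entry may as well award only one item. Kothari et al.\ \cite{KMSSW} used this to reduce unbounded single-buyer instances to bounded ones. Our Lemma~\ref{lem:tail} follows their idea. It handles many players, and the exchange of one tail for another that the seller knows only partly. Lemma~\ref{lem:axis} is a form of Nisan's discounting argument (see \cite{CHK,RW}), and Lemma~\ref{lem:two} is in the spirit of \cite{HN,LY}.

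\subparagraph*{Exact Truthfulness.}
Lemma~\ref{lem:bic} uses surrogate matching \cite{HKM,BH}, with the discounted payments of \cite{DW,RW} and the entropy regularization of \cite{DHKN,COVZ}. Those reductions know the prior or sample from it. Our seller knows only the probabilities of finitely many cells, and we add a rejection step that makes this enough.

\subsection{Other Related Works}

Hu, Huang, Shen and Wang \cite{HHSW} study a model between samples and quantile queries, for one item. Pricing queries, which reveal one buyer's decision rather than a probability, are studied for one item in \cite{LSTW,JTWZ}.

\subsection{Future Directions}

We do not know whether the additive term can be made $O_c(nm)$ for additive or unit-demand players. We also leave open whether one round suffices for the sharp BIC bound, and what the leading constant is for randomized schemes.

\section{Preliminaries}

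\subsection{Bayesian Auctions}

Player $i$ has a type $v_i\in\bR_+^m$, and the prior is $\cD=\times_{ij}\cD_{ij}$. A public valuation function turns her type into a value $v_i(S)$ for each bundle $S$, with $v_i(\emptyset)=0$. We assume that, for all types and all $S\neq\emptyset$,
\begin{equation}\label{eq:val}
\max_{j\in S}v_{ij}\le v_i(S)\le\sum_{j\in S}v_{ij}
\qquad\text{and}\qquad
|v_i(S)-v'_i(S)|\le\|v_i-v_i'\|_1 .
\end{equation}
The first condition holds for all the succinct sub-additive valuations of \cite{CLLL}, and Theorem~\ref{thm:low} uses only this condition. The second is the {\em Lipschitz} condition. Additive and unit-demand valuations satisfy both, and both survive a change of the unit of money.

For a lottery $x$ over bundles, $v(x)$ is its expected value and $x_j$ is the probability that it contains item $j$. A {\em rule} $(x,p)$ gives each type of one player a lottery and a payment. It is {\em truthful} if $v(x(v))-p(v)\ge\max\{0,v(x(w))-p(w)\}$ for all $v,w$. A mechanism is DSIC if each player faces a truthful rule for every report of the others. It is BIC if her {\em interim rule}, the average over the others' types, is truthful. The corresponding optimal revenues are $\OD\le\OB$.

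We always take truthful rules to be defined on all of $\bR_+^m$ and to have $p\ge0$. This loses nothing. If $\inf p<0$, subtract $\inf p$ from all payments. Then add the entry $(0,0)$ to the menu, take its closure, and let each missing type choose a favorite entry. We suppress routine measurable selections.

\subsection{Query Complexity}

For a distribution $D$, a value query $z$ returns $q(z)=\Pr_{v\sim D}[v\ge z]$. A quantile query $q\in(0,1]$ returns $v(q)=\max\{z:q(z)\ge q\}$. We write $r(D)=\sup_z zq(z)$ for the monopoly revenue.

A {\em scheme} makes queries and then announces a mechanism. For every outcome of the scheme's coins, this mechanism must be DSIC, or BIC for the true prior, as the case may be. The scheme is a $c$-approximation if its expected revenue is at least $OPT/c$ for every prior with values in $[1,H]$. We count its queries in the worst case.

\subsection{Types with One Large Value}

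Fix a truthful rule, and let $U_j(t)$ be the utility of the type $te_j$, who values only item $j$. The function $U_j$ is convex, has slopes in $[0,1]$ and vanishes at $0$. Hence $U_j(t)=\int(t-s)^+dG_j(s)$ for a probability measure $G_j$ on $[0,\infty]$, which we call the {\em price distribution} of item $j$. The price $\infty$ earns nothing.

\begin{lemma}\label{lem:axis}
Let $\eta\in(0,1]$ and $\kappa=1+\eta$. If $v_j=t$ and $\sum_{k\ne j}v_k\le b$, then
\[
\int_{\kappa s\le t}s\,dG_j(s)-\frac b\eta\ \le\ p(v)\ \le\ \int_{s\le\kappa t}s\,dG_j(s)+\frac{2b}\eta .
\]
\end{lemma}
\begin{proof}
Put $y=x_j(v)$. Type $ze_j$ can report $v$, so $U_j(z)\ge zy-p(v)$. Type $v$ can report $te_j$, so $U_j(t)\le ty+b-p(v)$. Taking $z=t/\kappa$ and $z=\kappa t$ gives
\[
U_j(t)-\kappa U_j(t/\kappa)-b\ \le\ \eta p(v)\ \le\ U_j(\kappa t)-\kappa U_j(t)+\kappa b .
\]
Now use $(t-s)^+-(t-\kappa s)^+\ge\eta s{\bf I}_{\kappa s\le t}$ and $(\kappa t-s)^+-\kappa(t-s)^+\le\eta s{\bf I}_{s\le\kappa t}$.
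\end{proof}

\begin{lemma}\label{lem:two}
Suppose that the $v_j$ are independent with monopoly revenues at most $r$. Then $\bE\,p\le4m^2r$, and the types with two coordinates above $b$ contribute at most $4m^2r\sum_k\Pr[v_k>b]$ to $\bE\,p$.
\end{lemma}
\begin{proof}
Fix $j$ and $v_{-j}$, and let $a$ be the largest coordinate of $v_{-j}$ (zero if $m=1$). By Lemma~\ref{lem:axis} with $\eta=1$, the event $v_j\ge a$ contributes at most $\int s\,q_j(s/2)\,dG_j+2ma\,q_j(a)\le4mr$. Average over all $v_{-j}$, or only over those with $a>b$, and sum over $j$.
\end{proof}

\section{Lower Bounds}

Our lower bounds hold in the setting most favorable to the seller: he may use BIC mechanisms, and he competes only with $\OD$. As a building block, we show that revenue is nearly additive when large values are rare.

\begin{lemma}\label{lem:rare}
Let $\eta\in(0,1)$ and $\alpha=\eta/(4nm^3)$. Suppose that each $v_{ij}\in[1,H]$ equals $1$ with probability at least $1-\alpha$ and has monopoly revenue $r_{ij}\ge1/\eta$. Then
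\[
(1-\eta)\sum_{ij}r_{ij}\le\OD\le\OB\le(1+4\eta)\sum_{ij}r_{ij}.
\]
\end{lemma}
\begin{proof}
Let a player buy any one item at its monopoly price, provided that all other players report only $1$'s. These prices exceed $1$, so this is feasible and DSIC. It earns at least $(1-nm\alpha)\sum r_{ij}$.

Now consider the interim rule of player $i$ in a BIC mechanism. The type $(1,\dots,1)$ pays at most $m\le\eta\sum_jr_{ij}$. By Lemma~\ref{lem:axis}, the types whose only coordinate above $1$ is $j$ contribute at most $(1+\eta)r_{ij}+2m\alpha/\eta\le(1+2\eta)r_{ij}$. By Lemma~\ref{lem:two}, the other types contribute at most $4m^3\alpha\sum_j r_{ij}$.
\end{proof}

\begin{theorem}\label{thm:low}
Fix $c>1$ and let $\tilde H=H/(nm^3)$. An adaptive scheme that announces BIC mechanisms and guarantees revenue $\OD/c$ makes at least $(1-o(1))\,nm\log_c\tilde H$ queries if it is deterministic, and at least $(1-o(1))\frac{nm}{8(c+1)}\log_c\tilde H$ queries if it is randomized. Here $o(1)\to0$ as $\tilde H\to\infty$, uniformly in $n$ and $m$.
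\end{theorem}
\begin{proof}
Let $\eta=(\ln\tilde H)^{-1/2}$, let $\alpha$ be as in Lemma~\ref{lem:rare}, and put $\rho=1/\eta$. Let $D^0$ be the distribution on $[1,H]$ with $q(z)=\min\{\alpha,\rho/z\}$ for $1<z\le H$. Every price in $[\rho/\alpha,H]$ earns $\rho$. This interval has logarithmic length $L=\ln(H\alpha/\rho)=(1-o(1))\ln\tilde H$.

A {\em slot} is a closed subinterval $I$ of it. Let $D^I$ be $D^0$ with the mass of $I$ moved to the right end of $I$. If $I$ has logarithmic length $h$, then $r(D^I)=\rho e^h$. Define the {\em position} of a value query $z$ to be $z$, and that of a quantile query $q$ to be $\rho/q$. A query positioned outside $I$ has the same answer under $D^I$ and $D^0$.

Suppose that $I$ is drawn from finitely many disjoint slots of logarithmic length $h$, each with probability at most $\beta$. Then the mixture of the $D^I$ has monopoly revenue between $\rho$ and $\rho(1+\beta(e^h-1))$. Draw such a slot independently for each pair $(i,j)$, with parameters $h_{ij}$ and $\beta_{ij}$. A mechanism that is BIC for all the resulting priors is BIC for the product of the mixtures. By Lemma~\ref{lem:rare}, its average revenue is at most
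\begin{equation}\label{eq:mix}
(1+4\eta)\rho\sum_{ij}\big(1+\beta_{ij}(e^{h_{ij}}-1)\big),
\end{equation}
while each of these priors has $\OD\ge(1-\eta)\rho\sum_{ij}e^{h_{ij}}$.

{\em Deterministic schemes.} Run the scheme with every $\cD_{ij}=D^0$. Say that it makes $Q_{ij}$ queries to $\cD_{ij}$, and $Q$ in total. Put $K=\lceil c/\eta\rceil$ and $h_{ij}=L/(Q_{ij}+K+1)$. There are $Q_{ij}+K$ disjoint slots of logarithmic length $h_{ij}$, so $K$ of them contain no position of a query to $\cD_{ij}$. Draw one of these $K$ uniformly. The scheme announces the same mechanism for all the resulting priors.

Let $A$ be the average of the $e^{h_{ij}}$. By \eqref{eq:mix}, $(1-\eta)A/c\le(1+4\eta)(1+A/K)$, so $A\le(1+o(1))c$. By Jensen's inequality, used twice,
\[
\ln A\ \ge\ \frac1{nm}\sum_{ij}h_{ij}\ \ge\ \frac{L}{Q/(nm)+K+1}.
\]
Since $K=o(L)$, the bound follows.

{\em Randomized schemes.} Fix $k=\lfloor L/(2\ln c)\rfloor-1$ disjoint slots with $e^h=c^2$, and draw one uniformly for each pair. Let the oracle also reveal the drawn slot whenever a query is positioned in it. Given the scheme's coins and all the answers, the slots remain independent. Each is either revealed or uniform over the slots not yet probed. Let $\beta_{ij}$ be the largest posterior probability of a slot for the pair $(i,j)$.

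Each of the first $k/2$ queries to $\cD_{ij}$ reveals the slot with probability at most $2/k$. Also $\Pr[Q_{ij}>k/2]\le2\bE Q_{ij}/k$. Hence $\bE\beta_{ij}\le(4\bE Q_{ij}+2)/k$. Applying \eqref{eq:mix} to the posterior and averaging, a scheme with at most $Q$ queries satisfies
\[
(1-\eta)c\le(1+4\eta)\Big(1+\frac{4Q/(nm)+2}{k}\,(c^2-1)\Big).
\]
Therefore $Q\ge(1-o(1))\,nmk/(4(c+1))$.
\end{proof}

The next theorem shows that $nm\log H$ cannot be the whole answer when $H$ is small.

\begin{theorem}\label{thm:add}
For every $c>1$ there is $a_c>0$ with the following property. For every $m$ there is a sub-additive valuation function satisfying \eqref{eq:val} for which, with $n=1$ and $H=2$, every deterministic adaptive $c$-approximation makes at least $a_cm^{3/2}-m$ queries.
\end{theorem}
\begin{proof}
Let $w=m^{-1/2}$ and $\phi(v)=(\sum_jv_j-m-mw/2)^+$. Define
\[
v(S)=\max\Big\{\max_{j\in S}v_j,\ \tfrac12\sum_{j\in S}\min\{v_j,\phi(v)/m\}\Big\}.
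\]
This is a maximum of additive functions, and it satisfies \eqref{eq:val}. Let $\sigma(x)$ be the expected value of $|S|/m$ under a lottery $x$. For types in $[1,1+w]^m$ we have $|v(x)-\phi(v)\sigma(x)/2|\le2$.

Run the scheme with all values uniform on $[1,1+w]$. Its $Q_j$ queries on item $j$ cut this interval into at most $Q_j+1$ pieces. For $\theta\in[0,1]$, multiply the density by $1-\theta/2$ on the lower half of each piece and by $1+\theta/2$ on the upper half. No answer changes. If the pieces have lengths $\ell$, the mean of $v_j$ rises by $\theta\sum\ell^2/(8w)\ge\theta w/(8(Q_j+1))$. So the mean of $\sum_jv_j$ can be raised by any amount up to $m^{3/2}/(8(Q+m))$, where $Q=\sum Q_j$.

Put $K=\lceil9c\rceil$, $t_k=(10K)^k$ and $a_c=1/(16t_K)$, and suppose that $Q<a_cm^{3/2}-m$. For $0\le k\le K$ we get a prior $\cD^k$, consistent with the answers, in which this mean is raised by $2t_k$. The variance of $\sum_jv_j$ is at most $1/4$, so $\bE|\phi/2-t_k|\le1$ under $\cD^k$. Pricing the grand bundle at $t_k/2$ earns at least $t_k/4$ for $k\ge1$.

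Let $\sigma_k$ and $p_k$ be the expectations of $\sigma(x(v))$ and $p(v)$ under $\cD^k$ for the announced rule. A type from $\cD^k$ can report an independent type from $\cD^{k-1}$, so $t_k\sigma_k-p_k\ge t_k\sigma_{k-1}-p_{k-1}-6$. Also $p_{k-1}\le t_{k-1}+3$. Thus $p_k/t_k\le\sigma_k-\sigma_{k-1}+1/K$. Summing, some $k\ge1$ has $p_k\le2t_k/K<t_k/(4c)$, a contradiction.
\end{proof}

\section{The Query Complexity for Bounded Distributions}\label{sec:up}

In this section $OPT$ means $\OD$ when we construct DSIC mechanisms and $\OB$ when we construct BIC mechanisms.

\begin{theorem}\label{thm:up}
Let $c>1$ and $\epsilon\in(0,1)$. For some $\eta=\Theta(\epsilon/(c^2nm))$ and some $K$ depending only on $n,m,\eta$, there are deterministic schemes that make $nm\log_c(H/\eta)+K$ queries and earn at least $(1-\epsilon)OPT/c$. The DSIC scheme is non-adaptive and makes only quantile queries. The BIC scheme has two rounds, and its $K$ is polynomial in $nm/\eta$.
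\end{theorem}

Apply this with ratio $c^{1-\theta}$ and $1-\epsilon=c^{-\theta}$, for arbitrarily small $\theta>0$. Together with Theorem~\ref{thm:low}, it gives our main result.

\begin{corollary}\label{cor:main}
Fix $n,m$, valuations satisfying \eqref{eq:val}, and $c>1$. For DSIC and for BIC mechanisms, the deterministic query complexity of a $c$-approximation is $(1+o(1))\,nm\log_cH$ as $H\to\infty$.
\end{corollary}

For the comparison made in \cite{CLLL}, let $\Gamma$ be the supremum of $\OB/\OD$ over all $H$ and all priors on $[1,H]$, for the given valuation functions. The simple mechanisms used there show that $\Gamma\le8$ for additive players and $\Gamma\le24$ for unit-demand players. No DSIC scheme guarantees $\OB/c$ for large $H$ if $c<\Gamma$. Otherwise Theorem~\ref{thm:up} gives the following.

\begin{corollary}\label{cor:gap}
For every $c>\Gamma$, a non-adaptive DSIC scheme with $(1+o(1))\,nm\log_{c/\Gamma}H$ quantile queries earns at least $\OB/c$.
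\end{corollary}

\subsection{The Quantile-Query Algorithm}

Let $1/\eta\ge50$ be an integer, and put
\[
\kappa=1+\eta,\qquad\Lambda=nm/\eta,\qquad B=\Lambda^5,\qquad T=\Lambda^6,\qquad T'=\Lambda^7 .
\]
Constants in $O(\cdot)$ are absolute. We first state the key lemma, which is proved in Section~\ref{sec:key}. It says that one price above $T$ for each distribution is the only information whose cost depends on $H$.

\begin{lemma}\label{lem:key}
Suppose that every $r(\cD_{ij})\le1/2$, and let $r_{ij}=\sup_{z>T}zq_{ij}(z)$. There are numbers $A\ge0$ and $\beta_{ij}\in[0,1]$ with $OPT\le A+\sum\beta_{ij}r_{ij}+O(nm\eta)$ and the following property. Given any prices $z_{ij}\ge T$ and any numbers $\rho_{ij}\in[0,z_{ij}q_{ij}(z_{ij})]$, the seller can make $K(n,m,\eta)$ further queries and announce a mechanism with revenue at least $A+\sum\beta_{ij}\rho_{ij}-O(nm\eta)$.

In the DSIC case these are quantile queries that depend only on $n,m,\eta$. In the BIC case they are $nm\Lambda^{25}$ value queries.
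\end{lemma}

\begin{algorithm}[htbp]
\caption{The Quantile-Query Algorithm}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A ratio $c$, an accuracy $\eta$ and a cutoff $\uq$.
\STATE Query each $\cD_{ij}$ at the quantiles $c^{-l}$, for $0\le l\le\lceil\log_c(1/\uq)\rceil$.
\STATE Let $\hat r$ be the largest product $q\,v_{ij}(q)$ seen. From now on, measure money in units of $2c\hat r$.
\STATE For each $(i,j)$, among the queried $q$ with $v_{ij}(q)>T$, take one that maximizes $q\,v_{ij}(q)$. Set $z_{ij}=v_{ij}(q)$ and $\rho_{ij}=qz_{ij}$. If there is no such $q$, set $z_{ij}=T$ and $\rho_{ij}=0$.
\ENSURE The mechanism of Lemma~\ref{lem:key}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Run Algorithm~\ref{alg} with $\uq=\eta/H$. Let $r^*=\max_{ij}r(\cD_{ij})$. Since $r^*\ge1$ in the original unit,
\begin{equation}\label{eq:light}
zq_{ij}(z)\le\eta r^*\qquad\text{whenever }q_{ij}(z)<\uq .
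\end{equation}
If instead $q_{ij}(z)\ge\uq$, then some queried $q$ lies in $(q_{ij}(z)/c,\,q_{ij}(z)]$, and its answer is at least $z$. Hence $r^*/c\le\hat r\le r^*$. In the new unit we therefore have $1/(2c)\le r^*\le1/2$ and $\rho_{ij}\ge r_{ij}/c-\eta$.

By Lemma~\ref{lem:key}, the revenue is at least $OPT/c-O(nm\eta)$. As $OPT\ge r^*\ge1/(2c)$, a suitable $\eta=\Theta(\epsilon/(c^2nm))$ gives the claim. In the DSIC case no query depends on an earlier answer.
\end{proof}

\subsection{Exchanging the Tails}\label{sec:key}

Call two priors $F,F'$ {\em close} if all their monopoly revenues are at most $1$ and, for each $(i,j)$:
\begin{itemize}
\item the two laws of $\min\{v_{ij},T\}$ are within total variation distance $1/T'$; and
\item the two laws of $v_{ij}$ conditional on $v_{ij}<B$ are equal.
\end{itemize}
We write $q_{ij}$ and $q'_{ij}$ for their quantile functions. A player is {\em small} if her type lies in $[0,B)^m$.

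Given a partition of each type space into cells, call a mechanism {\em cell-based} if each player's payment depends only on her own report, and her lottery depends on the other reports only through their cells. Its interim rules are then determined by the cell probabilities.

\begin{lemma}\label{lem:tail}
Let $F,F'$ be close, let $r_{ij}=\sup_{z>T}zq_{ij}(z)$, and let $z_{ij}\ge T$. If $\cM$ is DSIC (or BIC for $F$), there is a mechanism $\cM'$ that is DSIC (or BIC for $F'$) with
\begin{align*}
Rev(\cM;F)&\le A+\textstyle\sum_{ij}\beta_{ij}r_{ij}+O(nm\eta),\\
Rev(\cM';F')&\ge A+\textstyle\sum_{ij}\beta_{ij}z_{ij}q'_{ij}(z_{ij})-O(nm\eta).
\end{align*}
Here $A\ge0$ and $\beta_{ij}\in[0,1]$ depend only on $\cM$ and $F$. If $F$ is supported on $[0,T']^{nm}$, then $\cM$ need only be defined there.

The construction of $\cM'$ uses only $\cM$, the prices $z_{ij}$ and, in the BIC case, $F$. If $\cM$ is cell-based and $[0,B)^m$ is a union of cells, it uses only the cell probabilities of $F$.
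\end{lemma}

The case of one player is the following claim, which is proved in Appendix~\ref{app}.

\begin{claim}\label{clm}
Let $(x,p)$ be a truthful rule, and let $F,F'$ be close priors for one player. There is a truthful rule $(x',p')$ that depends only on $(x,p)$ and the prices $z_j\ge T$, agrees with $(x,p)$ on $[0,B]^m$, and satisfies
\[
\bE_F\,p\le A+\textstyle\sum_j\beta_jr_j+O(m\eta),\qquad
\bE_{F'}\,p'\ge A+\sum_j\beta_jz_jq'_j(z_j)-O(m\eta).
\]
Here $A\ge0$ and $\beta_j\in[0,1]$ depend only on $(x,p)$ and $F$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
{\em DSIC mechanisms.} If all players other than $i$ are small, offer $i$ the rule that Claim~\ref{clm} builds from her rule at $v_{-i}$. Otherwise offer her nothing. This is DSIC. It is also feasible: if everyone is small the outcome is that of $\cM$, and otherwise at most one player is served.

Average the claim over the small $v_{-i}$ under $F$, and sum over $i$. By Lemma~\ref{lem:two}, any truthful rule earns at most $4m^2$ under $F_i$ or $F_i'$. So discarding the other $v_{-i}$ costs at most $4m^2\cdot nm/B=O(\eta)$ per player. Replacing $F_{-i}$ by $F'_{-i}$ on the small profiles costs at most $4m^2\cdot nm/T'=O(\eta)$.

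{\em BIC mechanisms.} Apply the claim to the interim rule of each player $i$, obtaining $(x_i',p_i')$. Let $\pi_i$ and $\pi_i'$ be her probabilities of being small under $F$ and $F'$.

If everyone is small, run $\cM$ as follows. Independently for each $i$, enter her report with probability $\pi_i$. Otherwise enter a dummy type drawn from $F_i$ conditional on not being small, and give her nothing. If only player $i$ is not small, give her the lottery $x_i'(v_i)$ with probability $\pi_i$, and give the others nothing. If two players are not small, sell nothing. Charge $i$ the amount $\pi_ip_i'(v_i)$ whenever all the others are small.

Under $F'$, the entered type of a small player $l$ has law $F_l$. So the interim rule of $i$ is $(x_i',p_i')$ multiplied by the constant $\pi_i\prod_{l\ne i}\pi'_l\ge1-nm/B$. This rule is truthful, and the constant costs $O(\eta)$ per player. If $\cM$ is cell-based, only the cell of a dummy matters.
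\end{proof}

It remains to handle priors on a bounded range that are known approximately. We state two lemmas for this purpose and prove them after Lemma~\ref{lem:key}.

In the first, a type is a vector of bundle values in $X=[0,1]^d$, where $d=2^m-1$. A prior is a product $F=\times_iF_i$ on $X^n$. Its optimum $\OD(F)$ ranges over mechanisms that are DSIC on some product set of full measure. Two priors are {\em within distance $\gamma$} if, for each $i$, their marginals have a coupling with $\bE\|v_i-v_i'\|_\infty\le\gamma$.

\begin{lemma}\label{lem:dsic}
For all $n,m$ and $\epsilon>0$ there is $\gamma>0$ such that, for every prior $E$, some DSIC mechanism on $X^n$ earns at least $\OD(F)-\epsilon$ under every prior $F$ within distance $\gamma$ of $E$.
\end{lemma}

\begin{lemma}\label{lem:bic}
Let $\epsilon\in(0,1)$. Suppose that all bundle values lie in $[0,1]$ and that each type space is split into at most $J$ cells. Suppose that types in one cell differ by at most $\gamma\le\epsilon^3/\ln(J+1)$ on every bundle. Given the cell probabilities, there is a cell-based mechanism that is BIC, and earns at least $\OB(F)-O(n\epsilon)$, for every prior $F$ with these cell probabilities.
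\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\hat\cD_{ij}$ be the law of a value that equals $T'$ with probability $\rho_{ij}/T'$ and is otherwise $\min\{v_{ij},T\}$, with $v_{ij}\sim\cD_{ij}$. Then $\cD$ and $\hat\cD$ are close. Under $\hat\cD_{ij}$ the best price above $T$ is $T'$, and it earns $\rho_{ij}$.

Apply Lemma~\ref{lem:tail} with $(F,F')=(\cD,\hat\cD)$, with prices $T'$, and with a fixed mechanism that is within $\eta$ of optimal for $\cD$. This yields $A$ and $\beta_{ij}$ that do not depend on the $z_{ij}$ or the $\rho_{ij}$. They satisfy the stated bound on $OPT$, and
\[
OPT(\hat\cD)\ge A+\textstyle\sum\beta_{ij}\rho_{ij}-O(nm\eta).
\]

Next the seller finds a mechanism $\hat\cM$ on $[0,T']^{nm}$ with $Rev(\hat\cM;\hat\cD)\ge OPT(\hat\cD)-O(n\eta)$. He divides all bundle values by $mT'$ and uses Lemma~\ref{lem:dsic} or Lemma~\ref{lem:bic} with $\epsilon=\eta/(mT')$.

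In the DSIC case he queries the quantiles $1/k,2/k,\dots,1$, where $k=\lceil1/\gamma\rceil$. For $\xi$ uniform on $(0,1]$, the value $v_{ij}(\xi)$ has law $\cD_{ij}$, and he knows the law of $v_{ij}(\lceil k\xi\rceil/k)$. After truncation at $T$, these two values differ by at most $T/k$ in expectation, by telescoping. Adding the atoms at $T'$ and using \eqref{eq:val}, he obtains a prior $E$ within distance $\gamma$ of the rescaled $\hat\cD$.

In the BIC case he queries all multiples of $1/k$ in $(0,T]$, where $k=\Lambda^{19}$. The cells are the products of intervals $[l/k,(l+1)/k)\cap[0,T']$, and he now knows their probabilities under $\hat\cD$. We have $\gamma=1/(kT')=\Lambda^{-26}$, $\epsilon\ge\Lambda^{-8}$ and $\ln(J+1)\le27m\ln\Lambda\le\Lambda^2$, so Lemma~\ref{lem:bic} applies.

Finally he applies Lemma~\ref{lem:tail} with $(F,F')=(\hat\cD,\cD)$, the mechanism $\hat\cM$ and the prices $z_{ij}$. He has all the information that this construction uses. Since $z_{ij}q_{ij}(z_{ij})\ge\rho_{ij}$, the resulting mechanism earns at least $Rev(\hat\cM;\hat\cD)-O(nm\eta)$ under $\cD$.
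\end{proof}

\subsection{DSIC Mechanisms}

\begin{proof}[Proof of Lemma~\ref{lem:dsic}]
A lottery is a point of $Y=\{y\in\bR_+^d:\sum_Sy_S\le1\}$. The feasible profiles of lotteries form a polytope $P\subseteq Y^n$. It is downward closed, because the seller can withhold any bundle. So $P=\{x\ge0:a\cdot x\le1\text{ for all }a\in\mathcal A\}$ for a finite set $\mathcal A$ of nonzero vectors $a=(a_1,\dots,a_n)\ge0$. We enlarge $\mathcal A$ by all nonzero vectors obtained by setting some blocks $a_i$ to zero.

Suppose that the lemma fails for $E^k$ with $\gamma=1/k$, for every $k$. Let $V_k$ be the supremum of $\OD$ over the priors within distance $1/k$ of $E^k$. Choose such a prior $F^k$, and a DSIC mechanism $(x^k,p^k)$ with payments in $[0,1]$ that earns at least $V_k-1/k$ under it. Along a subsequence, $V_k\to V$, and $E^k$ and $F^k$ converge weakly to a prior $E$. It suffices to construct one DSIC mechanism $\cM$ with
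\begin{equation}\label{eq:goal}
\liminf_k Rev(\cM;G^k)\ge V-\epsilon/2\quad\text{for every sequence of priors $G^k$ converging weakly to $E$.}
\end{equation}
Indeed, taking for $G^k$ a prior within distance $1/k$ of $E^k$ on which $\cM$ fails gives a contradiction.

\subparagraph*{A limit mechanism.}
For $w\in\bR^d$, let $u_i^k(w;v_{-i})$ be the essential supremum of $(w\cdot x_i^k(v)-p_i^k(v))^+$ over $v_i\sim F_i^k$. As a function of $w$ it is convex and nonnegative, vanishes at $0$, and has subgradients in $Y$. Averages and limits preserve these properties.

Take nested finite partitions of $X$ whose level-$l$ cells have diameter at most $2^{-l}$ in the sup norm and have $E_i$-null boundaries for all $i$. A randomly shifted dyadic grid will do. Call $v_i$ {\em typical} if all cells containing it have positive $E_i$-measure. Pass to a diagonal subsequence on which the $F^k$-averages of $x^k$, $p^k$ and $u_i^k(w;\cdot)$ converge on every product cell of positive $E$-measure, for all $w$. Write $\bar x^l(v)\in P$, $\bar p^l(v)$ and $\bar u_i^l(w;v_{-i})$ for the limits on the level-$l$ cell of $v$.

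These are bounded martingales in $l$ under $E$, and $\int\sum_i\bar p_i^l\,dE=V$. Truthfulness and the independence of $v_i$ and $v_{-i}$ give
\begin{equation}\label{eq:sub}
\bar u_i^l(w;v_{-i})\ge w\cdot\bar x_i^l(v)-\bar p_i^l(v)\ \text{ for all }w,\qquad
\bar u_i^l(v_i;v_{-i})\le v_i\cdot\bar x_i^l(v)-\bar p_i^l(v)+2^{1-l}.
\end{equation}
For almost every $v_{-i}$, the functions $\bar u_i^l(\cdot;v_{-i})$ converge at all rational points, hence locally uniformly, to a function $u_i(\cdot;v_{-i})$. Fix $\delta>0$. By Lusin's theorem there is a compact set $K_i$ of such $v_{-i}$, with all components typical and $E_{-i}(K_i)\ge1-\delta$, on which $v_{-i}\mapsto u_i(\cdot;v_{-i})$ is continuous. Put $Z_i=\{v:v_{-i}\in K_i\}$ and $Z=\bigcap_iZ_i$.

If all $v_i$ are typical, let $x(v)$ be the lexicographically largest limit point of $\bar x^l(v)$. Any other $v$ lies in at most one $Z_i$. For that $i$, let $x_i(v)$ be the subgradient of least norm of $u_i(\cdot;v_{-i})$ at $v_i$, and set all remaining blocks to zero. Then $x$ is a Borel map into $P$. By \eqref{eq:sub} and martingale convergence,
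\begin{equation}\label{eq:lim}
x_i(v)\in\partial u_i(v_i;v_{-i})\ \text{ on }Z_i,\qquad
\int_Z\sum_i\big(v_i\cdot x_i(v)-u_i(v_i;v_{-i})\big)\,dE\ge V-n^2\delta .
\end{equation}

\subparagraph*{Smoothing each player's rule.}
Let $\mathcal U$ be the convex set of tuples $\tilde u=(\tilde u_i)$ of continuous functions $\tilde u_i:Z_i\to\bR_+$ that are convex in $v_i$ and have a continuous nonnegative gradient $\nabla_i\tilde u_i$ in $v_i$. Let $\mu$ be any finite measure on $X^n$. We claim that some sequence in $\mathcal U$ has $\tilde u_i\to u_i$ uniformly on $Z_i$ and $\nabla_i\tilde u_i\to x_i$ in $L^1(Z_i,\mu)$.

Consider the Moreau envelope $u_i^\lambda(z)=\min_w\{u_i(w)+|w-z|^2/(2\lambda)\}$, where we suppress $v_{-i}$ and $|\cdot|$ is the Euclidean norm. We use its standard properties \cite{BC}. It is convex, nonnegative and within $\lambda/2$ of $u_i$. Its gradient lies in $Y$, is $(1/\lambda)$-Lipschitz, and depends continuously on $u_i$. Moreover $\nabla u_i^\lambda(w+\lambda y)=y$ for $y\in\partial u_i(w)$.

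Choose a polynomial map $g_i$ that approximates $x_i$ in $L^1(\mu)$, and set
\[
\tilde u_i(v)=u_i^\lambda\big(v_i+\lambda g_i(v)\big)+\sqrt\lambda\,\big({\bf 1}\cdot v_i+|v_i|^2\big).
\]
Fix $g_i$ and let $\lambda\to0$. The first term is a supremum of functions $y\cdot(v_i+\lambda g_i(v))+\text{const}$ with $y\in Y$. Their Hessians are of order $\lambda$, so the second term makes $\tilde u_i$ convex in $v_i$. The gradient of the first term differs from $\nabla u_i^\lambda(v_i+\lambda g_i(v))$ by a quantity of order $\lambda$, so the second term also makes $\nabla_i\tilde u_i$ nonnegative. Finally, \eqref{eq:lim} gives
\[
|\nabla u_i^\lambda(v_i+\lambda g_i(v))-x_i(v)|\le|g_i(v)-x_i(v)|.
\]
This proves the claim.

\subparagraph*{Feasibility at every profile.}
Let $\Omega$ be the compact space that consists of an isolated point $*$ and the pairs $(a,v)$ with $a\in\mathcal A$ and $v\in\bigcap_{i:a_i\ne0}Z_i$. To each $\tilde u\in\mathcal U$ assign a continuous function $\Psi$ on $\Omega$:
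\[
\Psi(a,v)=\sum_{i:a_i\neq0}a_i\cdot\nabla_i\tilde u_i(v)-1,\qquad
\Psi(*)=V-n^2\delta-\int_Z\sum_i(v_i\cdot\nabla_i\tilde u_i-\tilde u_i)\,dE .
\]
These functions form a convex set. Suppose that none of them is everywhere below $\delta$. By the Hahn--Banach theorem, some probability measure $\nu$ on $\Omega$ then has $\int\Psi\,d\nu\ge\delta$ for all of them. Apply the claim with $\mu$ equal to $E$ plus the $v$-marginal of $\nu$. Since $x(v)\in P$ and \eqref{eq:lim} holds, the integrals $\int\Psi\,d\nu$ converge to a nonpositive limit, a contradiction. So we may fix $\tilde u$ with $\Psi<\delta$ everywhere.

\subparagraph*{The mechanism.}
Let $\theta>0$. If $v_{-i}$ is farther than $\theta$ from $K_i$, player $i$ gets nothing. Otherwise let $f=\tilde u_i(\cdot,v'_{-i})/(1+\delta)$, where $v'_{-i}$ is a nearest point of $K_i$. She receives $\nabla f(v_i)$ and pays $v_i\cdot\nabla f(v_i)-f(v_i)+f(0)$. Since $f$ is convex and nondecreasing, this rule is truthful and its payments are nonnegative.

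For small $\theta$ the mechanism is feasible. If not, there are $\theta\to0$ and profiles violating a fixed constraint $a$, which we may take to vanish on the players who get nothing. A limit point $v$ of these profiles has $(a,v)\in\Omega$ and $\Psi(a,v)\ge\delta$, which is impossible.

The total payment is nonnegative, and it is continuous at every point of $Z$. By the portmanteau theorem, the left side of \eqref{eq:goal} is at least the $E$-integral of the total payment over $Z$. Since $\Psi(*)<\delta$, this is at least $(V-n^2\delta-\delta)/(1+\delta)$. A small $\delta$ gives \eqref{eq:goal}.
\end{proof}

\subsection{BIC Mechanisms}

\begin{proof}[Proof of Lemma~\ref{lem:bic}]
Among all priors with the given cell probabilities and all their BIC mechanisms, choose a pair whose revenue is within $\epsilon$ of the supremum. The {\em base mechanism} takes one cell from each player, draws a type in it from this prior, and runs this mechanism.

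Fix a player. Let $f(s)$ be the probability of cell $s$. For $f(s)>0$, let $x(s)$ and $p(s)\in[0,1]$ be her interim lottery and payment in the base mechanism. Her {\em options} are these cells and an option $\bot$ with $x(\bot)=0$ and $p(\bot)=0$. Fix a type $w_a$ in each cell $a$, and for $f(a)>0$ put $u(a)=w_a(x(a))-p(a)$. Averaging the incentive constraints gives
\begin{equation}\label{eq:approx}
w_a(x(s))-p(s)\le u(a)+2\gamma\qquad\text{for every option }s.
\end{equation}

Put $\tau=\epsilon^2/\ln(J+1)$ and $W(v,s)=v(x(s))-(1-\epsilon)p(s)$, and let ${\rm Ent}$ denote entropy. Choose distributions $\sigma_a$ over the options to maximize
\[
\sum_af(a)\Big[\sum_s\sigma_a(s)W(w_a,s)+\tau\,{\rm Ent}(\sigma_a)\Big]
\quad\text{subject to}\quad\nu(s):=\sum_af(a)\sigma_a(s)\le f(s)\ \text{ for }s\ne\bot .
\]
Matching each cell to itself shows that the maximum is at least $\sum_af(a)(u(a)+\epsilon p(a))$. By \eqref{eq:approx} it is at most $\sum_af(a)u(a)+2\gamma+\epsilon\sum_s\nu(s)p(s)+\epsilon^2$. Hence
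\begin{equation}\label{eq:nu}
\sum_s\nu(s)p(s)\ge\sum_sf(s)p(s)-O(\epsilon).
\end{equation}

This concave program is strictly feasible. So there are multipliers $\lambda_s\ge0$, with $\lambda_\bot=0$, such that $\sigma_a=\sigma(\cdot|w_a)$ for $f(a)>0$, where
\[
\sigma(s|v)\propto\exp\big((W(v,s)-\lambda_s)/\tau\big).
\]
For each type $v$, the distribution $\sigma(\cdot|v)$ maximizes $\sum_s\sigma(s)(W(v,s)-\lambda_s)+\tau\,{\rm Ent}(\sigma)$, and the maximum is nonnegative. Therefore the rule
\[
\tilde x(v)=\sum_s\sigma(s|v)x(s),\qquad
\tilde p(v)=\sum_s\sigma(s|v)\big((1-\epsilon)p(s)+\lambda_s\big)-\tau\,{\rm Ent}(\sigma(\cdot|v))
\]
is truthful. For $v$ in cell $a$, the ratio $\sigma(s|v)/\sigma(s|w_a)$ lies in $[e^{-2\epsilon},e^{2\epsilon}]$, because $\gamma/\tau\le\epsilon$.

The mechanism treats each player as follows. On a report $v$ in cell $a$, it draws $s\sim\sigma(\cdot|w_a)$. If $s=\bot$, it enters into the base mechanism a cell drawn in proportion to $f-\nu$, and gives her nothing. Otherwise it enters $s$, and delivers the resulting bundle with probability $e^{-2\epsilon}\sigma(s|v)/\sigma(s|w_a)$. It charges her $e^{-2\epsilon}\tilde p(v)$.

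This mechanism is cell-based. Under any prior with the given cell probabilities, the entered cell has law $f$. So each interim rule is exactly $e^{-2\epsilon}(\tilde x,\tilde p)$, and the mechanism is BIC. The player pays at least $e^{-4\epsilon}(1-\epsilon)\sum_s\nu(s)p(s)-\epsilon^2$ in expectation. Now use \eqref{eq:nu} and sum over the players.
\end{proof}

\subsection{Randomized Queries}

\begin{theorem}\label{thm:rand}
Fix $n,m$, valuations satisfying \eqref{eq:val}, and $c>1$. For DSIC and for BIC mechanisms, and all large $H$, the randomized adaptive query complexity of a $c$-approximation is $\Theta(\frac{nm}c\log_cH)$, with absolute constants.
\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{thm:low}. For $c\le256$ the upper bound follows from Corollary~\ref{cor:main}, so let $c>256$. Run the first two steps of Algorithm~\ref{alg} with ratio $C=c^c$ and $\uq=\eta/H$. This takes $\frac{nm}c\log_cH$ queries, plus a number independent of $H$. It fixes a unit in which $1/(2C)\le r^*\le1/2$.

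Fix a pair $(i,j)$. Put $w=\lfloor\log_2(c/8)\rfloor$ and $J=\lceil\log_2(H/\eta)\rceil+w+1$. For $0\le l<J$ let $\ell_l=2^{-l}v_{ij}(2^{-l})$ if $v_{ij}(2^{-l})>T$, and $\ell_l=0$ otherwise. One query evaluates $\ell_l$, and $\ell_{l+1}\ge\ell_l/2$. Evaluate $k=\lceil12J/(cw)\rceil$ independent uniform indices, and then the $w$ indices preceding the best one. Let $\rho_{ij}$ be the largest $\ell_l$ found and $z_{ij}$ its price, with $z_{ij}=T$ if $\rho_{ij}=0$.

Let $l^*$ maximize $\ell_l$ over $l<J-w$, and write $\ell^*=\ell_{l^*}$. As in the proof of Theorem~\ref{thm:up}, $\ell^*\ge r_{ij}/2-\eta$. The set $I=\{l:\ell_l\ge8\ell^*/c\}$ contains $l^*,\dots,l^*+w$.

If $k|I|\ge J$, some sample falls in $I$ with probability at least $1/2$. Otherwise, with probability at least $k(w/J)(1-1/k)^{k-1}\ge4/c$, one sample falls in $[l^*,l^*+w]$ and all the others miss $I$. In that event $l^*$ is evaluated. In both cases $\bE\rho_{ij}\ge4\ell^*/c\ge2r_{ij}/c-\eta$.

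By Lemma~\ref{lem:key}, the expected revenue is at least $2\,OPT/c-O(nm\eta)$. This is at least $OPT/c$ for a small $\eta$ depending only on $n,m,c$. Finally, $k=O(\frac1c\log_cH)$ for large $H$.
\end{proof}

\section{The Query Complexity for Unbounded Distributions}

Suppose that $0<\OB<\infty$. Small-Tail Assumption 1 of \cite{CLLL} provides a function $h:(0,1)\to(0,1)$ with the following property. For every $\delta$, every BIC mechanism earns at most $\delta\,\OB$ on the profiles in which some value has quantile at most $h(\delta)$.

\begin{theorem}\label{thm:unb}
Under this assumption, Theorem~\ref{thm:up} holds for unbounded distributions, with $nm\log_c(1/h(\delta))+K$ queries, where $\delta=\eta/(4nm^2)$.
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:up} uses the bound $H$ only through \eqref{eq:light}. Take $\uq=h(\delta)$, and suppose that $q_{ij}(z)<\uq$. Apply the assumption to the mechanism that only offers item $j$ to player $i$ at price $z$. With Lemma~\ref{lem:two}, this gives $zq_{ij}(z)\le\delta\,\OB\le4nm^2\delta r^*=\eta r^*$.
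\end{proof}

The term involving $h$ is linear in $m$, whereas the additive bound of \cite{CLLL} is quadratic in $m$. On the other hand, we evaluate $h$ at a smaller argument, and we pay the extra term $K$.

\appendix
\section{Missing Proof for Section~\ref{sec:up}}\label{app}

\begin{proof}[Proof of Claim~\ref{clm}]
We build a truthful rule for each cutoff $\theta\in\{B\kappa^{3l}:0\le l<1/\eta\}$, and let $(x',p')$ be the average of these rules. Note that $B\le\theta<21B$ and $\kappa^2\theta<T$. Let $G_j$ be the price distributions of $(x,p)$, and put $\beta_j=G_j((\kappa T,\infty])$ and $\zeta=m\theta/T=O(\eta)$.

\subparagraph*{The new rule.}
Obtain $G'_j$ from $G_j$ in three parts.
\begin{itemize}
\item Leave the prices $s\le\kappa^2\theta$ in place.
\item Move each price $s\in(\kappa^2\theta,\kappa T]$ to $s/\kappa^2$.
\item Of the remaining mass $\beta_j$, put $\min\{\beta_j,\zeta\}$ at $\kappa T$ and the rest at $z_j/\kappa$.
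\end{itemize}
Let $U'_j(t)=\int(t-s)^+dG'_j(s)$. Then $U'_j=U_j$ on $[0,\theta]$, and $U'_j\ge U_j$ on $[0,\kappa T]$.

The new menu has two kinds of entries. The {\em kept} entries form the closure of the set of entries chosen by the types in $[0,\theta]^m$. The {\em exclusive} entries offer one item $j$ with probability $y$ at price $\pi$, for all $(y,\pi)$ such that $yt-\pi\le U'_j(t)$ for every $t\ge0$.

A type $v\in[0,\theta]^m$ gets at most $U'_j(v_j)=U_j(v_j)$ from an exclusive entry, and this is at most her old utility. So we may let her keep her old entry. Every other type chooses a favorite entry.

We check that the new rule has price distributions $G'_j$. For this we need that no kept entry $(x,\pi)$ gives type $te_j$ more than $U'_j(t)$. This is clear for $t\le\kappa T$. Moreover $\pi\le m\theta$ and $\kappa Tx_j-\pi\le U_j(\kappa T)\le\kappa T(1-\beta_j)$. Thus $x_j\le\min\{1,1-\beta_j+\zeta\}$. The slope of $U'_j$ beyond $\kappa T$ is at least this large, which settles the case $t>\kappa T$.

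\subparagraph*{The revenue.}
Put $b=\Lambda^3$. On $[0,\theta]^m$ the two rules charge the same amounts, which are at most $m\theta$. So their revenues from this set, under $F$ and $F'$ respectively, differ by at most $m^2\theta/T'=O(\eta)$. Any other type either has two coordinates above $b$, or lies in one of the disjoint sets
\[
S_j=\{v:\ v_j>\theta\text{ and }v_k\le b\text{ for all }k\ne j\}.
\]
By Lemma~\ref{lem:two}, types of the first kind contribute at most $4m^3/b=O(\eta)$ to the old revenue. They contribute a nonnegative amount to the new revenue. For the sets $S_j$, define
\[
f_j(s)=s\Pr_F[v_j>\theta,\ \kappa v_j\ge s]\le\kappa,\qquad
f'_j(s)=s\Pr_{F'}[v_j>\theta,\ v_j\ge\kappa s]\le1 .
\]
Under both priors $\Pr[v_j>\theta]\le1/B$, and $mb/(\eta B)\le\eta$. Also, the other coordinates are all at most $b$ with probability at least $1-m/b\ge1-\eta$. By Lemma~\ref{lem:axis}, the old revenue from $S_j$ is at most $\int f_j\,dG_j+O(\eta)$, and the new revenue from $S_j$ is at least $\int f'_j\,dG'_j-O(\eta)$. We compare these integrals on four ranges of the old price $s$, using $T/T'\le\eta$.
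\begin{itemize}
\item If $s\le\theta/\kappa$, then $f_j(s)=s\Pr_F[v_j>\theta]$ and $f'_j(s)=s\Pr_{F'}[v_j>\theta]$ differ by at most $\eta$.
\item The ranges $(\theta/\kappa,\kappa^2\theta]$ are disjoint for different cutoffs. So their $G_j$-mass is at most $\eta$ on average over $\theta$.
\item If $\kappa^2\theta<s\le\kappa T$, then $f_j(s)=sq_j(s/\kappa)$ and $f'_j(s/\kappa^2)=\kappa^{-2}sq'_j(s/\kappa)\ge f_j(s)-O(\eta)$.
\item If $s>\kappa T$, then $f_j(s)\le\kappa r_j$. All but $\zeta$ of this mass moves to $z_j/\kappa$, where $f'_j(z_j/\kappa)=z_jq'_j(z_j)/\kappa$.
\end{itemize}
Both inequalities of the claim follow, with $A$ equal to the average over $\theta$ of
\[
\bE_F\big[p(v)\,{\bf I}_{v\in[0,\theta]^m}\big]+\sum_j\int_{[0,\kappa T]}f_j\,dG_j .\qedhere
\]
\end{proof}

\end{document}
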